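\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Maximal regularity for $\frac12$-H\"older and Brownian coefficients]{On Lions' maximal regularity problem for $\frac12$-H\"older and Brownian coefficients}
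\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35B65. Secondary: 35K15, 35R60, 47A07.}
\keywords{non-autonomous forms, maximal regularity, Kato square root property, It\^o processes, non-commutative martingale inequalities}

\begin{document}

\begin{abstract}
H\"older continuity of order one-half in time does not imply maximal $\L^2$-regularity for operators in divergence form. We prove that it does if time enters the coefficients smoothly through a parameter in a Hilbert space. The parameter may even be a Brownian path, and no regularity in space is needed. Under the Kato square root property both facts follow from one criterion: the coefficients, viewed as functions of time, lie in Hilbert balls inside $\B^{1/2}_{2,\infty}$. This Besov regularity cannot be lowered. We also prove that symmetric forms which are It\^o processes have maximal regularity almost surely, for all data at once, provided the form domain embeds through a Schatten class. Such forms can be nowhere continuous in norm.
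\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $V$ and $H$ be separable complex Hilbert spaces, with $V$ densely embedded in $H$, and write $V^*$ for the anti-dual of $V$. We consider a measurable family of sesquilinear forms $\a(t,\cdot,\cdot)$ on $V$, $0\le t\le T$, such that
\begin{align}
\label{Eq: form}
|\a(t,v,w)|\le\Lambda\|v\|_V\|w\|_V,\qquad \Re\a(t,v,v)\ge\lambda\|v\|_V^2-\eta\|v\|_H^2
\end{align}
for some $\lambda,\Lambda>0$ and $\eta\ge0$. Let $\A(t):V\to V^*$ be the associated operators. By a theorem of J.-L.~Lions \cite{Lions}, the Cauchy problem
\begin{align}
\label{Eq: Cauchy}
u'(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0
\end{align}
has a unique solution in $\H^1(0,T;V^*)\cap\L^2(0,T;V)$ for all $f\in\L^2(0,T;V^*)$ and $u_0\in H$. One says that $\a$ has \emph{maximal regularity in $H$} if $u'\in\L^2(0,T;H)$ whenever $f\in\L^2(0,T;H)$ and $u_0=0$. The following question goes back to \cite[p.~68]{Lions}; see \cite{ADF} for a survey.

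\begin{pb}
How rough can the dependence on time be for a form with maximal regularity in $H$?
\end{pb}

Lions treated symmetric forms of class $\mathrm{C}^1$, and Dier \cite{Dier} those of bounded variation. The other known criteria ask for at least half a derivative in $\L^2$. It suffices that $\A$ is H\"older continuous with an exponent above $\frac12$ \cite{OS}, satisfies a corresponding Dini condition \cite{HO}, or has Sobolev regularity of order above $\frac12$ \cite{DZ}. Achache and Ouhabaz \cite{AO} reached $\H^{1/2}$ under two additional hypotheses. For operators $-\operatorname{div}A(t,x)\nabla$ on an open set $\Omega$, Auscher and Egert \cite{AE} obtained maximal regularity if
\begin{align}
\label{Eq: AE}
\int_I\int_I\frac{|A(t,x)-A(s,x)|^2}{|t-s|^2}\d s\d t\le M\ell(I)\qquad(\text{a.e.\ }x\in\Omega)
\end{align}
for all intervals $I\subseteq[0,T]$, where $\ell(I)$ is the length of $I$. In the negative direction there are Fackler's abstract counterexample \cite{Fackler} and the differential operators of Bechtel, Mooney and Veraar \cite{BMV}. Recently Niebel \cite{Niebel} confirmed a conjecture from \cite{AE} by constructing a real scalar coefficient that is $\frac12$-H\"older continuous in time and fails maximal regularity.

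These results do not decide the simplest case at the critical exponent,
\begin{align}
\label{Eq: model}
A(t,x)=A_0(x)+b(t)A_1(x)
\end{align}
with measurable $A_0,A_1$ and a $\frac12$-H\"older function $b$. Nor do they apply when $b$ is a Brownian path, which is not $\frac12$-H\"older, not in $\H^{1/2}$ and not of bounded variation. We shall prove that maximal regularity holds in both cases. The known failure at the exponent $\frac12$ is thus caused by the way in which the time profiles $A(\cdot,x)$ vary with $x$, and not by the roughness of a single profile. We shall also see that this obstruction almost surely does not occur for coefficients that are It\^o processes, even if they are driven by infinitely many independent noises.

\subsection{Notation and precise statement of the main results}

We say that $\a$ is \emph{in divergence form} if $H=\L^2(\Omega)$ for an open set $\Omega\subseteq\IR^n$, the space $V$ is closed in $\H^1(\Omega)$ and contains $\H^1_0(\Omega)$, and $\A(t)=\nabla^*A(t,\cdot)\nabla$. Here $\nabla^*:\L^2(\Omega)^n\to V^*$ is the adjoint of the gradient on $V$, and $A:[0,T]\times\Omega\to\IC^{n\times n}$ is measurable with
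\begin{align}
\label{Eq: elliptic}
\Re(A\xi\cdot\overline\xi)\ge\lambda|\xi|^2,\qquad|A\xi|\le\Lambda|\xi|\qquad(\xi\in\IC^n).
\end{align}
We say that $V$ has the \emph{Kato property} if for all time-independent $A$ as in \eqref{Eq: elliptic} the part $L$ of $1+\nabla^*A\nabla$ in $H$ satisfies $\mathsf{D}(L^{1/2})=V$ and $\|L^{1/2}v\|_H\simeq\|v\|_V$, with constants that depend on $A$ only through $\lambda$ and $\Lambda$. This holds on $\IR^n$ \cite{AHLMT}. It also holds for Dirichlet, Neumann and mixed conditions if the Dirichlet part of the boundary is Ahlfors--David regular and $\Omega$ is locally uniform near the remaining part \cite[Thm.~1.1]{BEH}.

For an interval $I$ and $\varphi\in\L^2(I)$ we put
\begin{align*}
[\varphi]_I^2:=\sup_{r>0}\frac1{r^2}\iint_{\substack{s,t\in I\\|t-s|\le r}}|\varphi(t)-\varphi(s)|^2\d s\d t.
\end{align*}
This is one of the usual seminorms on the Besov space $\B^{1/2}_{2,\infty}(I)$. A Hilbert space $\cH\subseteq\L^2(I)/\IC$ is called \emph{admissible on $I$} if $[\varphi]_I\le\|\varphi\|_\cH$ for all $\varphi\in\cH$.

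\begin{thm}
\label{Thm: Hilbert}
Let $\a$ be in divergence form and let $V$ have the Kato property. Suppose there are $\kappa>\frac14$ and $M\ge0$ such that for every interval $I\subseteq[0,T]$ there is an admissible Hilbert space $\cH_I$ with
\begin{align}
\label{Eq: H}
\|A_{lm}(\cdot,x)\|_{\cH_I}\le M\ell(I)^\kappa\qquad(1\le l,m\le n,\ \text{a.e.\ }x\in\Omega).
\end{align}
Then $\a$ has maximal regularity in $H$. The solution of \eqref{Eq: Cauchy} with $u_0=0$ satisfies
\begin{align*}
\|u\|_{\H^1(0,T;H)}\le C\|f\|_{\L^2(0,T;H)},
\end{align*}
where $C$ depends on $\lambda$, $\Lambda$, $\kappa$, $M$, $T$, $n$ and $V$.
\end{thm}

The spaces $\cH_I$ may be tailored to $A$, but they must not depend on $x$. The next theorem makes use of this freedom. For a separable real Hilbert space $\cK$ we write $b\in\B^{1/2}_{p,\infty}(0,T;\cK)$ if $b\in\L^p(0,T;\cK)$ and $\|b(\cdot+h)-b\|_{\L^p(0,T-h;\cK)}\lesssim h^{1/2}$. Almost every path of a $\cK$-valued Brownian motion has this property for all $p<\infty$, see \cite{HV}.

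\begin{thm}
\label{Thm: parameter}
Let $\a$ be in divergence form with coefficients $A(t,x)=\Phi(x,b(t))$, where $b:[0,T]\to\cK$. Assume that $\Phi:\Omega\times\cK\to\IC^{n\times n}$ is measurable in $x$ and differentiable in $y\in\cK$, and that $D_y\Phi$ is bounded and $\alpha$-H\"older continuous in $y$, uniformly in $x$, for some $\alpha\in(0,1]$. Then $\a$ has maximal regularity in $H$ in each of the following cases.
\begin{enumerate}
\item[(i)] $b$ is $\frac12$-H\"older continuous, and either $A$ is Hermitian or $V$ has the Kato property.
\item[(ii)] $b\in\B^{1/2}_{p,\infty}(0,T;\cK)$ for some $p\in(4,\infty)$, $\alpha=1$, and $V$ has the Kato property.
\end{enumerate}
\end{thm}

For random coefficients we can go further, in the abstract setting and with symmetric forms. Let $W^1,W^2,\dots$ be independent Brownian motions with respect to a filtration that satisfies the usual conditions. An \emph{It\^o form} is an adapted family of symmetric forms that obeys \eqref{Eq: form} with deterministic constants and such that, for all $v,w\in V$, the process $\a(t,v,w)$ is continuous and
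\begin{align*}
\a(t,v,w)=\a(0,v,w)+\int_0^t\fm(s,v,w)\d s+\sum_i\int_0^t\fs_i(s,v,w)\d W^i_s.
\end{align*}
Here $\fm$ and $\fs_i$ are progressively measurable symmetric forms with
\begin{align}
\label{Eq: Ito}
\|\fm(t,v,\cdot)\|_{V^*}\le\mu(t)\|v\|_V,\qquad\sum_i\|\fs_i(t,v,\cdot)\|_{V^*}^2\le\sigma(t)^2\|v\|_V^2
\end{align}
for some progressively measurable $\mu,\sigma\ge0$. In divergence form it is enough that $A$ is Hermitian and $\mathrm{d}A=m\d t+\sum_is_i\d W^i$ with $|m(t,x)|\le\mu(t)$ and $\sum_i|s_i(t,x)|^2\le\sigma(t)^2$ pointwise in $x$.

\begin{thm}
\label{Thm: Ito}
Assume that the embedding $V\subseteq H$ belongs to some Schatten class. Let $\a$ be an It\^o form such that $\int_0^T(\mu+\sigma^q)\d t<\infty$ almost surely for some $q>2$. Then there is a finite random variable $C$ such that almost surely, for all $f\in\L^2(0,T;H)$ and all $u_0\in V$ simultaneously, the solution of \eqref{Eq: Cauchy} satisfies
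\begin{align*}
\|u'\|_{\L^2(0,T;H)}+\|u\|_{\L^\infty(0,T;V)}\le C\big(\|f\|_{\L^2(0,T;H)}+\|u_0\|_V\big).
\end{align*}
If $\int_0^T(\mu+\sigma^q)\d t$ is bounded by a deterministic constant, then $C$ has moments of all orders.
\end{thm}

\begin{rem}
By Weyl's eigenvalue bounds, the Schatten condition holds for $V=\H^1_0(\Omega)$ on every bounded open set and for all $V$ on bounded Lipschitz domains. For example, split such a set into infinitely many measurable pieces $E_j$ of positive measure and let $A(t,x)=2+\sin W_t^j$ on $E_j$. Theorem~\ref{Thm: Ito} applies, although $\|A(t,\cdot)-A(s,\cdot)\|_\infty=2$ almost surely whenever $0<s<t$.
\end{rem}

Finally, the space $\B^{1/2}_{2,\infty}$ is forced upon us, already for one parameter and in one dimension. In particular, the exponent $\frac12$ in Theorem~\ref{Thm: parameter} cannot be lowered.

\begin{thm}
\label{Thm: necessary}
Let $\Omega=(0,1)$, with any of the boundary conditions above. Let $b:[0,T]\to[-1,1]$ be measurable with $[b]_{[\eps,T]}=\infty$ for some $\eps>0$. Then there is a continuous function $g:[0,1]\to[-\frac12,\frac12]$ such that the coefficient $A(t,x)=(1+b(t)g(x))^{-1}$ fails maximal regularity in $H$.
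\end{thm}

In Section~\ref{Sec: line} we reduce maximal regularity to a square function bound. This leads to Theorems~\ref{Thm: Hilbert} and~\ref{Thm: parameter} in Section~\ref{Sec: deterministic}. Theorems~\ref{Thm: Ito} and~\ref{Thm: necessary} are proved, independently of this, in Sections~\ref{Sec: Ito} and~\ref{Sec: necessary}.

\subsection{Comparison to earlier results}

The double integral in \eqref{Eq: AE} defines an admissible Hilbert norm. Hence \eqref{Eq: AE} is the special case $\cH_I=\dot\H^{1/2}(I)$, $\kappa=\frac12$ of \eqref{Eq: H}. Theorem~\ref{Thm: Hilbert} therefore contains the maximal regularity assertion of \cite{AE} whenever the Kato property holds. The result of \cite{AE} needs no geometric assumption and also gives $u\in\H^{1/2}(0,T;V)$, which we do not claim.

Every coefficient that is uniformly $\frac12$-H\"older in time satisfies $[A_{lm}(\cdot,x)]_I\lesssim\ell(I)^{1/2}$. So Niebel's example shows that $\cH_I$ cannot be replaced by $\B^{1/2}_{2,\infty}(I)$ itself. That example attaches different spatial oscillations to a growing number of time frequencies, and their contributions to $\|u'\|^2$ add up. In \eqref{Eq: model} all time frequencies act on the same function $A_1\nabla u$. The frequency $\tau$ only detects the part of it that lives at spatial frequency $|\tau|^{1/2}$, and the Kato property makes these parts square summable. For coefficients that are H\"older continuous in space, less time regularity is known to suffice \cite{Bechtel}; ours are merely measurable in space.

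Freezing the operator in time and using quadratic estimates are established tools for this problem \cite{OS,HO,AO}. Lemma~\ref{Lem: a priori} rests on the Hilbert transform argument of \cite{Nystrom,DZ,AE}. The spaces in the proof of Theorem~\ref{Thm: parameter}(ii) are modelled on Gubinelli's controlled paths \cite{Gubinelli}. Theorem~\ref{Thm: Ito} starts from Lions' energy identity. For one fixed $f$ it would be enough to take expectations in that identity, but the exceptional set would then depend on $f$. To obtain a single exceptional set we estimate an operator-valued martingale by the inequality of Pisier and Xu \cite{PX}. Remark~\ref{Rem: compact} shows that this is a real difference.

\section{The non-autonomous problem on the real line}
\label{Sec: line}

\noindent In this section $V$ and $H$ are abstract. We are given operators $L(t):V\to V^*$, $t\in\IR$, whose forms satisfy \eqref{Eq: form} with $\eta=0$, and we assume
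\begin{align}
\label{Eq: Holder}
\|L(t)-L(s)\|_{V\to V^*}\lesssim|t-s|^\kappa\quad\text{for some }\kappa\in(\tfrac14,\tfrac12].
\end{align}
We abbreviate $\L^2(X):=\L^2(\IR;X)$ and $\delta_h\varphi(t):=\varphi(t-h)-\varphi(t)$. We fix $f\in\L^2(H)$ of norm at most one and a solution $u\in\H^1(\IR;V^*)\cap\L^2(V)$ of $u'+Lu=f$.

\begin{lem}
\label{Lem: a priori}
We have $\|u\|_{\L^2(V)}\lesssim1$ and $\|\delta_hu\|_{\L^2(V)}\lesssim|h|^\kappa$ for all $h\in\IR$.
\end{lem}

\begin{proof}
Let $\E:=\H^{1/2}(\IR;H)\cap\L^2(V)$, let $v\in\H^1(\IR;V^*)\cap\L^2(V)$ and put $F:=v'+Lv$. Testing this equation with $v$ and with the Hilbert transform of $v$ in time gives
\begin{align*}
\lambda\|v\|_{\L^2(V)}^2\le\|F\|_{\E^*}\|v\|_\E,\qquad\|D_t^{1/2}v\|_{\L^2(H)}^2\le\|F\|_{\E^*}\|v\|_\E+\Lambda\|v\|_{\L^2(V)}^2.
\end{align*}
Thus $\|v\|_\E\lesssim\|F\|_{\E^*}$. The choice $v=u$ yields the first claim, and with it the second one for $|h|\ge1$. For $v=\delta_hu$ we have $F=\delta_hf-(\delta_hL)u(\cdot-h)$. Plancherel's theorem gives $\|\delta_hf\|_{\E^*}\lesssim|h|^{1/2}$, and the other term is $O(|h|^\kappa)$ in $\L^2(V^*)$.
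\end{proof}

For real $\tau\neq0$ let $R_\tau(t):=(\i\tau+L(t))^{-1}$. If $y=R_\tau(t)g$, then the real and imaginary parts of the equation tested with $y$ give $|\tau|\|y\|_H^2+\|y\|_V^2\lesssim|\langle g,y\rangle|$. Hence, for some $C_0\ge1$,
\begin{align}
\label{Eq: resolvent}
\|R_\tau(t)\|_{H\to H}\le\frac{C_0}{|\tau|},\qquad\|R_\tau(t)\|_{V^*\to H}\lesssim|\tau|^{-1/2},\qquad\|R_\tau(t)\|_{V^*\to V}\lesssim1.
\end{align}
We introduce the kernel $k_\tau(h):=\tau^2(1+|\tau h|)^{-4}$ and, for $H$-valued functions $X$, the norm
\begin{align*}
\tn{X}^2:=\int_{|\tau|\ge1}\int_\IR k_\tau(h)\int_\IR\|X(\tau,h,t)\|_H^2\d t\d h\d\tau.
\end{align*}
We have $\int_\IR k_\tau(h)|h|^\beta\d h=c_\beta|\tau|^{1-\beta}$ for $0\le\beta\le2$. In particular,
\begin{align}
\label{Eq: negligible}
\|X(\tau,h,\cdot)\|_{\L^2(H)}\lesssim|\tau|^{-1/2}|h|^\beta\ \text{ for some }\beta\in(\tfrac12,1]\quad\Longrightarrow\quad\tn{X}\lesssim1.
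\end{align}

\begin{prop}
\label{Prop: key}
Let $X(\tau,h,t):=R_\tau(t)(\delta_hL)(t)u(t)$. Then
\begin{align*}
\|u'\|_{\L^2(H)}\lesssim1+\tn{X}.
\end{align*}
\end{prop}

\begin{proof}
Put $\eps:=1/(2C_0)$. Choose a Schwartz function $\psi\neq0$ whose Fourier transform is supported in $[1-\eps,1+\eps]$, and let $\psi_\tau(h):=|\tau|\psi(\tau h)$. The time frequencies of $w:=\psi_\tau*u$ are within $\eps|\tau|$ of $\tau$, so that
\begin{align*}
\|w'-\i\tau w\|_{\L^2(H)}\le\eps|\tau|\|w\|_{\L^2(H)}.
\end{align*}
Convolving the equation with $\psi_\tau$ gives
\begin{align*}
(\i\tau+L)w=\psi_\tau*f-(w'-\i\tau w)-\int_\IR\psi_\tau(h)(\delta_hL)u(\cdot-h)\d h.
\end{align*}
We apply $R_\tau(t)$ for each $t$ and take norms in $\L^2(H)$. By \eqref{Eq: resolvent}, the middle term contributes at most $\frac12\|w\|_{\L^2(H)}$ and can be absorbed. Let $\widetilde X(\tau,h,t):=R_\tau(t)(\delta_hL)(t)u(t-h)$. Since $|\tau||\psi_\tau|\lesssim k_\tau$, the Cauchy--Schwarz inequality leads to
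\begin{align*}
|\tau|\|\psi_\tau*u\|_{\L^2(H)}^2\lesssim\frac1{|\tau|}\|\psi_\tau*f\|_{\L^2(H)}^2+\int_\IR k_\tau(h)\|\widetilde X(\tau,h,\cdot)\|_{\L^2(H)}^2\d h.
\end{align*}
Now integrate over $|\tau|\ge1$. By Plancherel's theorem, the left-hand side controls the part of $\|u'\|_{\L^2(H)}^2$ that comes from frequencies of modulus at least $2$, and the first term on the right is bounded. The remaining frequencies are covered by Lemma~\ref{Lem: a priori}. Thus $\|u'\|_{\L^2(H)}\lesssim1+\tn{\widetilde X}$. Finally, \eqref{Eq: Holder}, \eqref{Eq: resolvent} and Lemma~\ref{Lem: a priori} give
\begin{align*}
\|(\widetilde X-X)(\tau,h,\cdot)\|_{\L^2(H)}\lesssim|\tau|^{-1/2}|h|^{2\kappa},
\end{align*}
and \eqref{Eq: negligible} applies because $2\kappa>\frac12$.
\end{proof}

The bound for $\|R_\tau(t)\|_{V^*\to H}$ in \eqref{Eq: resolvent} just fails to be square integrable in $\tau$. It becomes so on each fixed vector, and this is where the Kato property enters.

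\begin{lem}
\label{Lem: square}
Let $L_0,L_1:V\to V^*$ be bounded and coercive, and let $g\in V^*$.
\begin{enumerate}
\item[(i)] Suppose that $L_0$ is symmetric, or that $L_0=1+\nabla^*A_0\nabla$ with $A_0$ as in \eqref{Eq: elliptic} and $V$ has the Kato property. Then
\begin{align*}
\int_\IR\|(\i\tau+L_0)^{-1}g\|_H^2\d\tau\lesssim\|g\|_{V^*}^2.
\end{align*}
\item[(ii)] If $V$ has the Kato property and $L_j=1+\nabla^*A_j\nabla$ with $A_j$ as in \eqref{Eq: elliptic}, then
\begin{align*}
\int_\IR\|(\i\tau+L_1)^{-1}g-(\i\tau+L_0)^{-1}g\|_H^2\d\tau\lesssim\|A_1-A_0\|_\infty^2\|g\|_{V^*}^2.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
In both cases of (i), the square roots of $L_0$ and $L_0^*$ are isomorphisms $V\to H$. By density we may assume $g\in H$. Then $y:=L_0^{-1/2}g$ satisfies $\|y\|_H\lesssim\|g\|_{V^*}$ by duality, and
\begin{align*}
\|(\i\tau+L_0)^{-1}g\|_H=\|L_0^{1/2}(\i\tau+L_0)^{-1}y\|_H\lesssim\|(\i\tau+L_0)^{-1}y\|_V.
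\end{align*}
The vector on the right is the Fourier transform of $\mathbf{1}_{s>0}\e^{-sL_0}y$. The energy estimate gives $\int_0^\infty\|\e^{-sL_0}y\|_V^2\d s\lesssim\|y\|_H^2$, and (i) follows from Plancherel's theorem.

For (ii) let $A_z:=A_0+z(A_1-A_0)$. These coefficients satisfy \eqref{Eq: elliptic} with constants $\lambda/2$ and $2\Lambda$ for all $z\in\IC$ within distance $\lambda/(2\|A_1-A_0\|_\infty)$ of $[0,1]$. The resolvents depend holomorphically on $z$. By Cauchy's formula and (i), their $z$-derivative on $[0,1]$, applied to $g$, has norm at most $C\|A_1-A_0\|_\infty\|g\|_{V^*}$ in $\L^2(\IR,\mathrm{d}\tau;H)$. We integrate over $z\in[0,1]$ to conclude.
\end{proof}

\section{The proofs of the deterministic results}
\label{Sec: deterministic}

\noindent After a linear change of time we may assume $T=3$. Let $\rho:\IR\to[0,3]$ be even and $6$-periodic with $\rho(t)=t$ on $[0,3]$. We extend $A$ and $b$ to the real line by composition with $\rho$ and put $L(t):=1+\nabla^*A(t,\cdot)\nabla$. Multiply the solution of \eqref{Eq: Cauchy} with $u_0=0$ by $\e^{-t}$. Continue it by zero for $t<0$ and by the solution of the homogeneous equation for $t>3$. The result solves $u'+Lu=\e^{-t}\mathbf{1}_{[0,3]}f$ on $\IR$. It is therefore enough to check \eqref{Eq: Holder} and to prove $\tn{X}\lesssim1$ for the function $X$ of Proposition~\ref{Prop: key}.

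We begin with the case in which $X$ can be estimated for each time separately.

\begin{proof}[Proof of Theorem~\ref{Thm: parameter}(i)]
Condition \eqref{Eq: Holder} holds with $\kappa=\frac12$. Let $b_i$ be the coordinates of $b$ in an orthonormal basis $(e_i)$ of $\cK$, and put $\sigma_i(t,x):=D_y\Phi(x,b(t))e_i$. Each entry of $D_y\Phi$ is a bounded functional on a Hilbert space, so $\sum_i|\sigma_i(t,x)|^2\lesssim1$. Consequently, $g_i(t):=\nabla^*(\sigma_i(t,\cdot)\nabla u(t))$ satisfies
\begin{align*}
\sum_i\|g_i(t)\|_{V^*}^2\lesssim\|u(t)\|_V^2.
\end{align*}
By Taylor's formula, $\delta_hA=\sum_i(\delta_hb_i)\sigma_i+O(|h|^{(1+\alpha)/2})$ uniformly in $(t,x)$. The contribution of the remainder to $X$ falls under \eqref{Eq: negligible}. For the main term we have
\begin{align*}
\Big\|\sum_i\delta_hb_i(t)R_\tau(t)g_i(t)\Big\|_H^2\lesssim|h|\sum_i\|R_\tau(t)g_i(t)\|_H^2.
\end{align*}
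Since $\int k_\tau(h)|h|\d h$ is constant, Lemma~\ref{Lem: square}(i) yields
\begin{align*}
\tn{X}^2\lesssim1+\int_\IR\sum_i\int_\IR\|R_\tau(t)g_i(t)\|_H^2\d\tau\d t\lesssim1+\|u\|_{\L^2(V)}^2\lesssim1.&\qedhere
\end{align*}
\end{proof}

Condition \eqref{Eq: H} controls the increments of $A$ only on average. To use it, we must freeze both $R_\tau(t)$ and $u(t)$, and we do so at all dyadic scales.

\begin{proof}[Proof of Theorem~\ref{Thm: Hilbert}]
We may assume $\kappa\le\frac12$. The proof has three steps.

\smallskip
\emph{Step 1: Preparations.}
\smallskip

\noindent Let $J\subseteq\IR$ be an interval with $\ell(J)\le3$. The map $\rho$ is $1$-Lipschitz and folds $J$ at most once, so $[\varphi\circ\rho]_J\le2[\varphi]_{\rho(J)}$. Transporting $\cH_{\rho(J)}$ by $\rho$ and doubling its norm, we see that \eqref{Eq: H} holds on $J$ with constant $2M$. Taking $r=\ell(J)$ in the definition of the seminorm gives
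\begin{align}
\label{Eq: Poincare}
\frac1{\ell(J)^2}\int_J\int_J|\varphi(t)-\varphi(s)|^2\d s\d t\le[\varphi]_J^2.
\end{align}
By Campanato's criterion, after a change on a null set, $A(\cdot,x)$ is $\kappa$-H\"older continuous uniformly in $x$. This gives \eqref{Eq: Holder}.

Inequality \eqref{Eq: Poincare} also shows that $\cH_J$ injects continuously into $\L^2(J)/\IC$. The adjoint of this injection has dense range. Hence $\cH_J$ is separable, and the coordinates of $A_{lm}(\cdot,x)$ in an orthonormal basis are measurable in $x$.

\smallskip
\emph{Step 2: An estimate with frozen data.}
\smallskip

\noindent Let $I$ be an interval with $\ell(I)\le1$ and let $v\in V$. Suppose that bounded operators $S_\tau:V^*\to H$ satisfy $\int\|S_\tau g\|_H^2\d\tau\le K^2\|g\|_{V^*}^2$. We claim that
\begin{align}
\label{Eq: frozen}
\int_{|\tau|\ge1}\int_{|h|\le\ell(I)}k_\tau(h)\int_I\|S_\tau(\delta_hL)(t)v\|_H^2\d t\d h\d\tau\lesssim K^2\ell(I)^{2\kappa}\|v\|_V^2.
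\end{align}
Let $J$ be the concentric interval of triple length. Since $k_\tau(h)\lesssim\sum_{l\ge0}2^{-4l}\tau^2\mathbf{1}_{|h|\le2^l/|\tau|}$, we have for scalar functions $\varphi$, uniformly in $\tau$,
\begin{align}
\label{Eq: scalar}
\int_{|h|\le\ell(I)}k_\tau(h)\int_I|\delta_h\varphi|^2\d t\d h\lesssim[\varphi]_J^2.
\end{align}
Expand the entries of $A(\cdot,x)$ in an orthonormal basis $(\varphi_i)$ of $\cH_J$. This gives matrices $\sigma_i(x)$ such that
\begin{align*}
\sum_i|\sigma_i(x)|^2\lesssim\ell(I)^{2\kappa},\qquad\delta_hA(t,x)=\sum_i\delta_h\varphi_i(t)\sigma_i(x)
\end{align*}
for $t\in I$ and $|h|\le\ell(I)$. After multiplication by $\nabla v$, the second series converges in $\L^2(I\times\Omega)^n$ by \eqref{Eq: Poincare} and dominated convergence. With $g_i:=\nabla^*(\sigma_i\nabla v)$ we obtain $S_\tau(\delta_hL)v=\sum_i(\delta_h\varphi_i)S_\tau g_i$.

For fixed $\tau$ and $x$, apply \eqref{Eq: scalar} to $\varphi=\sum_i(S_\tau g_i)(x)\varphi_i$. By admissibility, $[\varphi]_J^2\le\sum_i|(S_\tau g_i)(x)|^2$. Integration in $x$ and $\tau$ now bounds the left-hand side of \eqref{Eq: frozen} by a multiple of
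\begin{align*}
\sum_i\int\|S_\tau g_i\|_H^2\d\tau\le K^2\sum_i\|\sigma_i\nabla v\|_{\L^2(\Omega)^n}^2\lesssim K^2\ell(I)^{2\kappa}\|v\|_V^2.
\end{align*}

\smallskip
\emph{Step 3: Telescoping.}
\smallskip

\noindent For a dyadic interval $I$ let $u_I$ be the average of $u$ over $I$, and let $R_\tau^I$ be the value of $R_\tau$ at the left endpoint of $I$. For $j\ge0$ and $t\in I$, where $\ell(I)=2^{-j}$, put
\begin{align*}
u_j(t):=u_I,\qquad X_j(\tau,h,t):=R_\tau^I(\delta_hL)(t)u_I.
\end{align*}
Let $X_{-1}:=0$. Lemma~\ref{Lem: a priori} and the resolvent identity give
\begin{align*}
\|u-u_j\|_{\L^2(V)}\lesssim2^{-j\kappa},\qquad\|R_\tau(t)-R_\tau^I\|_{V^*\to H}\lesssim|\tau|^{-1/2}2^{-j\kappa}\quad(t\in I).
\end{align*}
We decompose
\begin{align*}
X=\sum_{j\ge0}\mathbf{1}_{|h|\le2^{-j}}(X_j-X_{j-1})+Y.
\end{align*}
Here $Y=X-X_j$ if $2^{-j-1}<|h|\le2^{-j}$, and $Y=X$ if $|h|>1$. In either case $\|Y(\tau,h,\cdot)\|_{\L^2(H)}\lesssim|\tau|^{-1/2}|h|^{2\kappa}$, so $\tn{Y}\lesssim1$ by \eqref{Eq: negligible}.

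By \eqref{Eq: frozen} and Lemma~\ref{Lem: square}(i), the term with $j=0$ has squared norm at most a multiple of $\sum_{\ell(I)=1}\|u_I\|_V^2\lesssim1$. For $j\ge1$ and a dyadic interval $I$ of length $2^{-j}$ with parent $P$, we have on $I$
\begin{align*}
X_j-X_{j-1}=(R_\tau^I-R_\tau^P)(\delta_hL)u_I+R_\tau^P(\delta_hL)(u_I-u_P).
\end{align*}
By Lemma~\ref{Lem: square}, estimate \eqref{Eq: frozen} applies to the first term with $K\lesssim2^{-j\kappa}$ and to the second one with $K\lesssim1$. Summing over $I$ we find
\begin{align*}
\tn{\mathbf{1}_{|h|\le2^{-j}}(X_j-X_{j-1})}^2
&\lesssim2^{-2j\kappa}\,2^j\Big(2^{-2j\kappa}\|u_j\|_{\L^2(V)}^2+\|u_j-u_{j-1}\|_{\L^2(V)}^2\Big)\\
&\lesssim2^{j(1-4\kappa)}.
\end{align*}
As $\kappa>\frac14$, the norms are summable in $j$. Thus $\tn{X}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: parameter}(ii)]
We verify \eqref{Eq: H} with $\kappa:=\frac12-\frac1p>\frac14$. Fix $I\subseteq[0,T]$. Consider pairs of functions $\varphi\in\L^2(I)/\IC$ and $\omega\in\L^2(I;\cK')$, where $\cK'$ is the Hilbert space of bounded real-linear maps $\cK\to\IC$, for which
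\begin{align*}
\|(\varphi,\omega)\|^2&:=\ell(I)^{-2/p}\int_I\|\omega\|^2\d t+\int_I\int_I\frac{\|\omega(s)-\omega(t)\|^2}{|t-s|^{1+2/p}}\d s\d t\\
&\qquad+\int_I\int_I\frac{|\varphi(s)-\varphi(t)-\omega(t)(b(s)-b(t))|^2}{|t-s|^2}\d s\d t
\end{align*}
is finite. By the Sobolev embedding $\H^{1/p}\subseteq\L^{1/\kappa}$ and scaling, the first two terms control $\|\omega\|_{\L^{1/\kappa}(I)}^2$ uniformly in $I$. H\"older's inequality and the assumption on $b$ give
\begin{align*}
\frac1{r^2}\iint_{\substack{s,t\in I\\|t-s|\le r}}\|\omega(t)\|^2\|b(s)-b(t)\|^2\d s\d t\lesssim\|\omega\|_{\L^{1/\kappa}(I)}^2.
\end{align*}
Hence $[\varphi]_I\le C\|(\varphi,\omega)\|$ with $C$ independent of $I$. Together with \eqref{Eq: Poincare} and Fatou's lemma, this shows that the pairs form a Hilbert space. Its image $\cH_I$ under $(\varphi,\omega)\mapsto\varphi$, with $C$ times the quotient norm, is admissible.

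Now take $\varphi(t)=\Phi_{lm}(x,b(t))$ and $\omega(t)=D_y\Phi_{lm}(x,b(t))$. Then $\omega$ is bounded, and the numerators of the two double integrals are bounded by multiples of $\|b(s)-b(t)\|^2$ and $\|b(s)-b(t)\|^4$, respectively. For $k=2,4$ we have $\int_{I\cap(I+h)}\|\delta_hb\|^k\d t\lesssim|h|^{k/2}\ell(I)^{1-k/p}$. Therefore, uniformly in $x$,
\begin{align*}
\|(\varphi,\omega)\|^2\lesssim\ell(I)^{1-2/p}+\ell(I)^{2-4/p}\lesssim\ell(I)^{2\kappa}.&\qedhere
\end{align*}
\end{proof}

\section{The proof for It\^o forms}
\label{Sec: Ito}

\noindent We first record the martingale inequality that we need. Its constant does not depend on the size of the matrices.

\begin{lem}
\label{Lem: BDG}
Let $p\ge2$. Let $\Theta_i$ be progressively measurable Hermitian matrices such that $Q:=\sum_i\int_0^T\Theta_i^2\d t$ is a bounded random matrix. Then $Z_t:=\sum_i\int_0^t\Theta_i\d W^i$ satisfies
\begin{align*}
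\IE\sup_{t\le T}\|Z_t\|^p\le C_p\,\IE\tr Q^{p/2},
\end{align*}
where $\|\cdot\|$ is the operator norm and $C_p$ depends only on $p$.
\end{lem}

\begin{proof}
For a partition $0=t_0<\dots<t_m=T$, the non-commutative Burkholder--Gundy inequality \cite[Thm.~2.1]{PX} states that
\begin{align*}
\IE\tr|Z_T|^p\le C_p\,\IE\tr\Big(\sum_k(Z_{t_k}-Z_{t_{k-1}})^2\Big)^{p/2}.
\end{align*}
As the mesh tends to zero, the entries of the sum converge in probability to those of $Q$. All their moments stay bounded by the scalar Burkholder--Gundy inequalities, so we can pass to the limit. Doob's inequality for the submartingale $(\tr|Z_t|^p)^{1/p}\ge\|Z_t\|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Ito}]
Replacing $u$ by $\e^{-\eta t}u$, we may assume $\eta=0$. We may also assume $\int_0^T(\mu+\sigma^q)\d t\le M$ for a deterministic $M$. Indeed, we can stop $\a$ when the running integral reaches $M$, and almost every path of $\a$ agrees with the stopped one for a large enough integer $M$.

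The Schatten condition provides an orthonormal basis $(e_j)$ of $H$ which is also an orthogonal basis of $V$, and such that $\nu_j:=\|e_j\|_V^2$ satisfies $\sum_j\nu_j^{-r}<\infty$ for some $r$. Let $V_N$ be the span of $e_1,\dots,e_N$ with the norm of $V$. Choose an increasing sequence of non-zero finite-dimensional spaces $\cX_N\subseteq V_N\times\L^2(0,T;V_N)$ whose union is dense in $\cX:=V\times\L^2(0,T;H)$. They carry the norm of $\cX$. For $\xi=(u_0,f)\in\cX_N$ let $u$ be the $V_N$-valued solution of
\begin{align}
\label{Eq: Galerkin}
(u'\mid v)_H+\a(t,u,v)=(f\mid v)_H\quad(v\in V_N),\qquad u(0)=u_0.
\end{align}
We write $u(t)=K_t\xi$. The operators $K_t:\cX_N\to V_N$ are adapted and absolutely continuous in $t$. Put
\begin{align*}
Y_N^2:=\sup_{\|\xi\|\le1}\Big(\sup_{t\le T}\|u(t)\|_V^2+\int_0^T\|u'\|_H^2\d t\Big).
\end{align*}
This random variable is bounded by a constant that depends on $N$. In the first three steps we bound its moments independently of $N$. Implicit constants will be deterministic and independent of $N$.

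\smallskip
\emph{Step 1: The energy identity.}
\smallskip

\noindent Let $a_t$ and $s_{i,t}$ be the Hermitian operators on $V_N$ that represent $\a(t,\cdot,\cdot)$ and $\fs_i(t,\cdot,\cdot)$. By \eqref{Eq: Ito} we have $\sum_is_{i,t}^2\le\sigma(t)^2$. Define a martingale of Hermitian operators on $\cX_N$ by
\begin{align*}
Z_t:=\sum_i\int_0^tK_r^*s_{i,r}K_r\d W_r^i.
\end{align*}
We apply It\^o's product rule to $K_t^*a_tK_t$ and use \eqref{Eq: Galerkin} with $v=u'$. The result is an identity of matrices. Hence, off a single null set, we have for all $t$ and all $\xi\in\cX_N$
\begin{align*}
\a(t,u(t),u(t))+2\int_0^t\|u'\|_H^2\d r&=\a(0,u_0,u_0)+2\Re\int_0^t(f\mid u')_H\d r\\
&\qquad+\int_0^t\fm(r,u,u)\d r+(Z_t\xi\mid\xi).
\end{align*}
The inequalities of Young and Gronwall give
\begin{align}
\label{Eq: YZ}
Y_N^2\lesssim1+\sup_{t\le T}\|Z_t\|.
\end{align}
Next, $K_tK_t^*\le Y_N^2$. The quadratic variation of $Z$ therefore satisfies
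\begin{align}
\label{Eq: Q}
Q=\sum_i\int_0^TK_t^*s_{i,t}K_tK_t^*s_{i,t}K_t\d t\le Y_N^2\int_0^T\sigma(t)^2K_t^*K_t\d t=Y_N^2\,G^*G,
\end{align}
where $G:\cX_N\to\L^2(0,T;V)$ is given by $G\xi:=\sigma u$.

\smallskip
\emph{Step 2: The singular values of $G$.}
\smallskip

\noindent This step is pathwise. Consider first $G_0\xi:=u$. For $g\in\L^2(0,T;V^*)$ let $w$ be the $V_N$-valued solution of the backward problem
\begin{align*}
-(v\mid w')_H+\a(t,v,w)=\overline{\langle g,v\rangle}\quad(v\in V_N),\qquad w(T)=0.
\end{align*}
Differentiating $(u\mid w)_H$ shows that
\begin{align*}
\int_0^T\overline{\langle g,u\rangle}\d t=(u_0\mid w(0))_H+\int_0^T(f\mid w)_H\d t.
\end{align*}
The projection onto $V_N$ is orthogonal in both $H$ and $V$. So the usual energy estimate bounds $w(0)$ in $H$, and $w$ in $\mathcal{W}:=\H^1(0,T;V^*)\cap\L^2(0,T;V)$, by a multiple of $\|g\|_{\L^2(0,T;V^*)}$. It follows that the adjoint of $G_0$ factors, with uniformly bounded factors, through the fixed embedding
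\begin{align*}
H\times\mathcal{W}\subseteq V^*\times\L^2(0,T;H).
\end{align*}
In the bases $e_j$ and $\cos(\pi lt/T)e_j$ this embedding is diagonal, with entries comparable to $\nu_j^{-1/2}$ and $(\nu_j+l^2/\nu_j)^{-1/2}$, where $j\ge1$ and $l\ge0$. For $p_0:=2r+2$ we have
\begin{align*}
\sum_{j,l}(\nu_j+l^2/\nu_j)^{-p_0/2}\lesssim\sum_j\nu_j^{1-p_0/2}<\infty.
\end{align*}
Thus the singular values of $G_0$ satisfy $\gamma_k(G_0)\lesssim k^{-1/p_0}$.

For a level $z>0$ split $G=\sigma\mathbf{1}_{\sigma\le z}G_0+\sigma\mathbf{1}_{\sigma>z}G_0$. The norm of the second operator is at most $Y_N\|\sigma\mathbf{1}_{\sigma>z}\|_{\L^2(0,T)}\le Y_NM^{1/2}z^{1-q/2}$. Choosing $z:=(Y_Nk^{1/p_0})^{2/q}$ we arrive at
\begin{align}
\label{Eq: singular}
\gamma_k(G)\lesssim zk^{-1/p_0}+Y_Nz^{1-q/2}\lesssim Y_N^{2/q}k^{-(1-2/q)/p_0}.
\end{align}

\smallskip
\emph{Step 3: Closing the estimate.}
\smallskip

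\noindent Let $p>p_0/(1-2/q)$. By \eqref{Eq: Q}, \eqref{Eq: singular} and the min-max principle, $\tr Q^{p/2}\lesssim Y_N^{p(1+2/q)}$. Combining \eqref{Eq: YZ} with Lemma~\ref{Lem: BDG} gives
\begin{align*}
\IE\,Y_N^{2p}\lesssim1+\IE\,Y_N^{p(1+2/q)}.
\end{align*}
The left-hand side is finite and $1+2/q<2$. So Young's inequality yields $\IE\,Y_N^{2p}\lesssim1$.

\smallskip
\emph{Step 4: Passage to the limit.}
\smallskip

\noindent By Fatou's lemma, $Y:=\liminf_NY_N$ has moments of all orders. Fix a sample for which $Y<\infty$, and a subsequence along which $Y_N\to Y$. If $\xi$ belongs to one of the spaces $\cX_N$, then the corresponding solutions of \eqref{Eq: Galerkin} are bounded in $\H^1(0,T;H)\cap\L^\infty(0,T;V)$ along this subsequence. Every weak-$*$ limit point solves \eqref{Eq: Cauchy}, and hence is the Lions solution. It satisfies the asserted bound with $C=2Y$. Since the Lions solution depends continuously on the data, the bound extends to all $\xi\in\cX$.
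\end{proof}

\section{Necessity of the Besov condition}
\label{Sec: necessary}

\noindent The idea is to let $g$ oscillate at a large frequency $k$ on a small interval. The corresponding Fourier coefficient of $\partial_xu$ then reproduces $b$ at the time scale $k^{-2}$.

\begin{proof}[Proof of Theorem~\ref{Thm: necessary}]
Take disjoint open intervals $E_j\subseteq(0,1)$, $j\ge1$. Choose real functions $\varphi_j,\chi_j,\zeta_j\in\mathrm{C}_c^\infty(E_j)$ such that $\int\varphi_j=1$, $0\le\chi_j\le1$, and $\chi_j=\zeta_j'=1$ on the support of $\varphi_j$. We shall take
\begin{align*}
g(x):=\sum_j\gamma_j\chi_j(x)\cos(k_jx)
\end{align*}
with suitable $\gamma_j\in(0,2^{-j}]$ and $k_j\ge1$. This function is continuous and $|g|\le\frac12$.

Fix $j$. Let $v(t,x):=\min\{t/\eps,1\}\zeta_j(x)$, and let $u$ solve \eqref{Eq: Cauchy} with $u_0=0$ and $f:=\partial_tv-\partial_x^2v$. Then $u-v$ solves the same problem with right-hand side $\partial_x((A-1)\partial_xv)$, and $|A-1|\le2\gamma_j$ on $E_j$. By the energy estimate we can fix $\gamma_j$ so small that
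\begin{align*}
m(t):=-\int_0^1u(t,x)\varphi_j'(x)\d x\ge\frac12\qquad(\eps\le t\le T),
\end{align*}
whatever the other parameters are. Below, $C_j$ denotes constants that may depend on the choices made so far, but not on the frequencies.

Suppose that maximal regularity holds. By the closed graph theorem it holds with some constant $N\ge1$. The flux $w:=A\partial_xu$ satisfies $\partial_xw=u'-f$, and so
\begin{align*}
\|u\|_{\H^1(0,T;H)}+\|w\|_{\L^2(0,T;\H^1(0,1))}\le C_jN.
\end{align*}
Write $k=k_j$ and $c(t):=\int\partial_xu(t,x)\varphi_j(x)\cos(kx)\d x$. Moving the derivative onto the test function gives
\begin{align*}
\|m'\|_{\L^2(0,T)}\le C_jN,\qquad\|c'\|_{\L^2(0,T)}\le C_jNk.
\end{align*}
On the support of $\varphi_j$ we have $\partial_xu=(1+\gamma_jb\cos(kx))w$. The integrals of $w\varphi_j$ against $\cos(kx)$ and $\cos(2kx)$ have $\L^2(0,T)$-norm at most $C_jN/k$, by an integration by parts. Up to errors of this size, $m$ equals $\int w\varphi_j\d x$ and $c$ equals $\frac12\gamma_jb\int w\varphi_j\d x$. Hence
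\begin{align*}
\Big\|bm-\frac2{\gamma_j}c\Big\|_{\L^2(0,T)}\le\frac{C_jN}k.
\end{align*}
Let $r_j:=k^{-2}$ and $0<h\le r_j$. Since $m\ge\frac12$ on $[\eps,T]$ and $|b|\le1$, we obtain with norms in $\L^2(\eps+h,T)$
\begin{align*}
\tfrac12\|\delta_hb\|\le\|\delta_h(bm)\|+\|\delta_hm\|\le C_jN(hk+k^{-1}+h)\le C_jNr_j^{1/2}.
\end{align*}
Squaring and integrating in $h$ gives
\begin{align*}
\frac1{r_j^2}\iint_{\substack{s,t\in[\eps,T]\\|t-s|\le r_j}}|b(t)-b(s)|^2\d s\d t\le C_jN^2.
\end{align*}
As $[b]_{[\eps,T]}=\infty$ and $b$ is bounded, we can choose each $r_j\le1$ so that the left-hand side exceeds $jC_j$. With these frequencies no finite $N$ can exist.
\end{proof}

\section{Further remarks and open questions}

\noindent Section~\ref{Sec: line} is abstract, and the proof of Theorem~\ref{Thm: parameter}(i) applies without change to symmetric forms $\a(t)=\a_0+\sum_{i=1}^db_i(t)\a_i$ that satisfy \eqref{Eq: form}. If the $\a_i$ are bounded and the $b_i$ are $\frac12$-H\"older continuous, then $\a$ has maximal regularity in $H$. The next two remarks show that two of our structural assumptions cannot be omitted.

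\begin{rem}
In Theorem~\ref{Thm: parameter} it is not enough that $\Phi$ is Lipschitz continuous in $y$. Let $\cK=\L^2(0,T;\IR)$ and $b(t)=\mathbf{1}_{[0,t]}$, so that $\|b(t)-b(s)\|=|t-s|^{1/2}$. Any real scalar coefficient $A$ that is $\frac12$-H\"older in time with constant $M$ equals $\Phi(x,b(t))$ for the Lipschitz function $\Phi(x,y):=\inf_s\{A(s,x)+M\|y-b(s)\|\}$. This includes the counterexample of \cite{Niebel}.
\end{rem}

\begin{rem}
\label{Rem: compact}
Theorem~\ref{Thm: Ito} fails without an assumption on the embedding. Fix a continuous path $\beta_0$ with $\beta_0(0)=0$ such that Theorem~\ref{Thm: necessary} applies to $b=\sin\beta_0$, and let $g$ be the function that it provides for Dirichlet conditions. For a continuous path $\beta$ let $N(\beta)\in[0,\infty]$ be the maximal regularity constant of $(1+g\sin\beta)^{-1}$. Lions solutions depend continuously on $\beta$ in the uniform norm, so $N$ is lower semicontinuous. Since $N(\beta_0)=\infty$ and the Wiener measure has full support, $N(W^1)$ is an unbounded random variable. Now let $\Omega$ be the union of the intervals $(2j,2j+1)$, and put $A(t,x)=(1+g(x-2j)\sin W_t^j)^{-1}$ on the $j$-th one. This defines an It\^o form with bounded $\mu$ and $\sigma$. Its maximal regularity constant is $\sup_jN(W^j)=\infty$ almost surely.
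\end{rem}

We do not know whether Theorem~\ref{Thm: Ito} extends to non-Hermitian coefficients, or whether the restriction $\kappa>\frac14$ in Theorem~\ref{Thm: Hilbert} is needed. On the H\"older scale, Theorems~\ref{Thm: parameter} and~\ref{Thm: necessary} settle the problem for coefficients that depend on parameters. On the finer Besov scale they leave the following gap.

\begin{pb}
For which $p\in[2,4]$ does every bounded function $b\in\B^{1/2}_{p,\infty}(0,T)$ give maximal regularity for all elliptic coefficients of the form \eqref{Eq: model} on $\IR^n$?
\end{pb}

\begin{thebibliography}{99}

\bibitem{AO}
\textsc{M.~Achache} and \textsc{E.M.~Ouhabaz}. \emph{Lions' maximal regularity problem with $H^{1/2}$-regularity in time}. J. Differential Equations \textbf{266} (2019), 3654--3678.

\bibitem{ADF}
\textsc{W.~Arendt}, \textsc{D.~Dier} and \textsc{S.~Fackler}. \emph{J.L.~Lions' problem on maximal regularity}. Arch. Math. \textbf{109} (2017), 59--72.

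\bibitem{AE}
\textsc{P.~Auscher} and \textsc{M.~Egert}. \emph{On non-autonomous maximal regularity for elliptic operators in divergence form}. Arch. Math. \textbf{107} (2016), 271--284.

\bibitem{AHLMT}
\textsc{P.~Auscher}, \textsc{S.~Hofmann}, \textsc{M.~Lacey}, \textsc{A.~McIntosh} and \textsc{Ph.~Tchamitchian}. \emph{The solution of the Kato square root problem for second order elliptic operators on $\IR^n$}. Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{Bechtel}
\textsc{S.~Bechtel}. \emph{Weighted non-autonomous $L^q(L^p)$ maximal regularity for complex systems under mixed regularity in space and time}. J. Differential Equations \textbf{409} (2024), 49--82.

\bibitem{BEH}
\textsc{S.~Bechtel}, \textsc{M.~Egert} and \textsc{R.~Haller-Dintelmann}. \emph{The Kato square root problem on locally uniform domains}. Adv. Math. \textbf{375} (2020), 107410.

\bibitem{BMV}
\textsc{S.~Bechtel}, \textsc{C.~Mooney} and \textsc{M.~Veraar}. \emph{Counterexamples to maximal regularity for operators in divergence form}. Arch. Math. \textbf{123} (2024), 199--209.

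\bibitem{Dier}
\textsc{D.~Dier}. \emph{Non-autonomous maximal regularity for forms of bounded variation}. J. Math. Anal. Appl. \textbf{425} (2015), 33--54.

\bibitem{DZ}
\textsc{D.~Dier} and \textsc{R.~Zacher}. \emph{Non-autonomous maximal regularity in Hilbert spaces}. J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem{Fackler}
\textsc{S.~Fackler}. \emph{J.-L.~Lions' problem concerning maximal regularity of equations governed by non-autonomous forms}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 699--709.

\bibitem{Gubinelli}
\textsc{M.~Gubinelli}. \emph{Controlling rough paths}. J. Funct. Anal. \textbf{216} (2004), 86--140.

\bibitem{HO}
\textsc{B.H.~Haak} and \textsc{E.M.~Ouhabaz}. \emph{Maximal regularity for non-autonomous evolution equations}. Math. Ann. \textbf{363} (2015), 1117--1145.

\bibitem{HV}
\textsc{T.~Hyt\"onen} and \textsc{M.~Veraar}. \emph{On Besov regularity of Brownian motions in infinite dimensions}. Probab. Math. Statist. \textbf{28} (2008), 143--162.

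\bibitem{Lions}
\textsc{J.-L.~Lions}. \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites. Springer-Verlag, Berlin, 1961.

\bibitem{Niebel}
\textsc{L.~Niebel}. \emph{Lions' maximal regularity problem for divergence-form differential operators: failure at the $\frac12$-H\"older endpoint}. Preprint (2026), arXiv:2608.11194.

\bibitem{Nystrom}
\textsc{K.~Nystr\"om}. \emph{Square function estimates and the Kato problem for second order parabolic operators in $\IR^{n+1}$}. Adv. Math. \textbf{293} (2016), 1--36.

\bibitem{OS}
\textsc{E.M.~Ouhabaz} and \textsc{C.~Spina}. \emph{Maximal regularity for non-autonomous Schr\"odinger type equations}. J. Differential Equations \textbf{248} (2010), 1668--1683.

\bibitem{PX}
\textsc{G.~Pisier} and \textsc{Q.~Xu}. \emph{Non-commutative martingale inequalities}. Comm. Math. Phys. \textbf{189} (1997), 667--698.

\end{thebibliography}
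\end{document}
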